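\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\def\upto{\mathop{\upharpoonright}}
\def\om{\omega}
\def\Om{\Omega}
\def\eps{\varepsilon}
\newcommand{\LR}{\mathit{LR}}
\DeclareMathOperator{\NCR}{NCR}

\title{There are minimal $LR$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{nies:2005}, Nies orders oracles by their power to detect
nonrandomness and shows that the weakest oracles are the $K$-trivial
sets.  The resulting structure is called the $\LR$-degrees.  Does it
have a minimal nonzero element?  This question has, to our knowledge,
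remained open since the structure was introduced.  We answer it
positively.  More generally, we show that every finite distributive
lattice is an initial segment of the $\LR$-degrees, and we conclude that
their first-order theory is undecidable.  The sets that we use are the
random sequences of a continuous measure built for the purpose.

\subsection{The $LR$-degrees}

Throughout, \emph{random} means Martin-L\"of random for Lebesgue measure
$\lambda$, unless another measure is named.  A real number is random when
its binary expansion is.  General references are
\cite{downey.hirschfeldt:2010,nies:2009}.

\begin{definition}
  For $X,Y\in2^\om$, we write $Y\leq_{\LR}X$ if every sequence that is
  random relative to $X$ is random relative to $Y$.  The
  \emph{$\LR$-degrees} are the equivalence classes of this preorder.  A
  degree is \emph{minimal} if exactly one degree, that of $\emptyset$,
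  lies strictly below it.
\end{definition}

\begin{notation}
  \begin{itemize}
  \item $K^X$ is prefix-free Kolmogorov complexity relative to $X$.
  \item List the halting programs of a universal prefix-free machine
    computably and without repetition, and let $g(r)$ be the length of
    the $r$th one.  Put
    \[
    \Delta_r=2^{-g(r)},\qquad \Om_s=\sum_{r<s}\Delta_r,\qquad
    \Om=\lim_s\Om_s .
    \]
    Then $\Om$ is random, $0<\Om<1$, and $\Om\equiv_T0'$.
  \item $X$ is \emph{low for $\Om$} if $\Om$ is random relative to $X$.
  \end{itemize}
\end{notation}

The $\LR$-degrees also measure the power of an oracle to compress
strings.

\begin{theorem}[Kjos-Hanssen, Miller and Solomon~\cite{kms:2012}]\label{kms}
  $Y\leq_{\LR}X$ if and only if $K^X(\sigma)\leq K^Y(\sigma)+O(1)$ for
  all strings $\sigma$.
\end{theorem}

Turing reducibility implies $\LR$-reducibility, but the two behave quite
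differently; see the survey \cite{barmpalias:2013}.  Barmpalias, Lewis
and Soskova~\cite{bls:2008} showed that there are uncountably many sets
$\LR$-below $0'$, and Barmpalias~\cite{barmpalias:2010} showed the same
for every $\Delta^0_2$ set of nonzero $\LR$-degree.  By theorems of
Miller~\cite{miller:2009} and of Barmpalias and
Lewis~\cite{barmpalias.lewis:2011}, a set has only countably many
$\LR$-predecessors exactly when it is low for $\Om$.  The closest earlier
result that we know is the existence of a minimal pair of $\LR$-degrees,
due to Barmpalias, Lewis and Ng~\cite{bln:2010}.

In the Turing degrees, minimal degrees were constructed by
Spector~\cite{spector:1956} and distributive initial segments by
Lachlan~\cite{lachlan:1968}.  These constructions deal with one Turing
functional at a time.  For the $\LR$-degrees there are two further
difficulties.  The set under construction has to be kept low for $\Om$,
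and the sets below it need not be computable from it.

\subsection{$K$-triviality and lowness for $\Om$}

\begin{definition}
  $Y$ is \emph{$K$-trivial relative to $X$} if
  $K^X(Y\upto n)\leq K^X(n)+O(1)$ for all $n$.
\end{definition}

We need three results from the literature on these notions.  The first
two are stated relative to an oracle $X$.

\begin{theorem}[Nies~\cite{nies:2005}; Hirschfeldt, Nies and
  Stephan~\cite{hns:2007}]\label{trivial}
  The following are equivalent.
  \begin{enumerate}
  \item $Y$ is $K$-trivial relative to $X$.
  \item $X\oplus Y\leq_{\LR}X$.
  \item $Y\leq_T X\oplus B$ for some $B$ which is random relative to
    $X\oplus Y$.
  \end{enumerate}
  By a theorem of Chaitin (see \cite{nies:2009}), they imply that
  $Y\leq_TX'$.
\end{theorem}

\begin{theorem}[Bienvenu, Downey, Nies and
  Merkle~\cite{bdnm:2015}]\label{solovay}
  Let $f:\om\to\om$ be computable, and suppose that $\sum_n2^{-f(n)}$ is
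  finite and random relative to $X$.  If $K^X(Y\upto n)\leq f(n)+O(1)$
  for all $n$, then $Y$ is $K$-trivial relative to $X$.
\end{theorem}

\begin{theorem}[Nies, Stephan and Terwijn~\cite{nst:2005}]\label{gl1}
  If $X$ is low for $\Om$, then $X'\leq_TX\oplus0'$.
\end{theorem}

Together they describe the sets that are $\LR$-below a set which is low
for $\Om$.  The Turing reduction in the first part of the next
proposition is due to Miller~\cite{miller:2009}.

\begin{proposition}\label{cone}
  \begin{enumerate}
  \item If $X$ is low for $\Om$ and $Y\leq_{\LR}X$, then $X\oplus Y$ is
    low for $\Om$ and $Y\leq_TX\oplus0'$.
  \item If $X\oplus Y$ is low for $\Om$ and $Y\leq_TX\oplus0'$, then
    $Y\leq_{\LR}X$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Since $g$ is computable and $\sum_n2^{-g(n)}<1$, we have
  $K(n)\leq g(n)+O(1)$.  By Theorem~\ref{kms},
  \[
  K^X(Y\upto n)\leq K^Y(Y\upto n)+O(1)\leq K(n)+O(1)\leq g(n)+O(1).
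  \]
  By Theorem~\ref{solovay}, $Y$ is $K$-trivial relative to $X$.  Both
  conclusions now follow from Theorems~\ref{trivial} and~\ref{gl1}.

  (2) Apply Theorem~\ref{trivial} with $B=\Om$.
\end{proof}

We also use the fact that nontrivial Turing cones are null.

\begin{theorem}[de Leeuw, Moore, Shannon and Shapiro; Sacks; see
  \cite{downey.hirschfeldt:2010}]\label{sacks}
  If $Y\not\leq_TA$, then $\lambda\{Z:Y\leq_TA\oplus Z\}=0$.
\end{theorem}

\subsection{Randomness for a continuous measure can imply minimality}

Reimann and Slaman~\cite{reimann.slaman:2015} study the class $\NCR_1$ of
sequences that are not random for any continuous, that is atomless,
measure.  Montalb\'an and Slaman~\cite{montalban.slaman:2008} proved that
every $K$-trivial set lies in $\NCR_1$; see also \cite{bgms:2012}.  So
randomness for continuous measures does not occur in the least
$\LR$-degree.  We will see that it occurs immediately above that degree:
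there is a continuous measure for which almost every sequence has minimal
$\LR$-degree.

Here is the idea.  Our sequence $X$ is a line of descent through a
computable sequence of finite populations.  A population is small when an
early digit of the approximation to $\Om$ has just changed.  Parents are
assigned in a way that imitates random sampling, as in the Wright--Fisher
model of population genetics.  Sampling nearly preserves averages, and
this makes almost every $X$ low for $\Om$.

Now suppose that $Y\leq_{\LR}X$ is not $K$-trivial.  Each individual
carries a guess at $Y$.  The individuals along $X$ often carry a correct
initial segment of $Y$ which is rare in their population, and the members
of a small generation are unlikely to have ancestors with the same rare
guesses.  So $Y$ picks out the member of that generation which lies on
$X$, provided that enough correct rare guesses were made shortly before
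it.  Such guesses are made after the last small generation.  Since
$X\oplus Y$ is low for $\Om$, it cannot recognize which small generation
is the last, and it will follow that such guesses were also made before.

We do not know whether every finite lattice is an initial segment of the
$\LR$-degrees.  We also do not address the $K$-degrees, which compare the
complexities of initial segments.  For those, the existence of a minimal
degree is listed as open in \cite{wang:2026}.

\section{The Main Theorem}

\begin{theorem}\label{main}
  Let $L$ be a finite distributive lattice with at least two elements.
  There is a continuous probability measure $\mu$ on $2^\om$, computable
  from $0'$, such that for $\mu$-almost every $X$, the $\LR$-degrees less
  than or equal to that of $X$ form a partial order isomorphic to $L$.
\end{theorem}

\begin{corollary}
  There are continuum many minimal $\LR$-degrees.
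\end{corollary}

\begin{proof}
  Let $L$ have two elements.  Almost every $X$ then has minimal degree.
  Almost every $X$ is also low for $\Om$, by Lemma~\ref{low} below, and
  so its degree is countable by Proposition~\ref{cone}.  A set of full
  measure for a continuous measure has size continuum.
\end{proof}

\begin{corollary}
  The first-order theory of the $\LR$-degrees as a partial order is
  undecidable.
\end{corollary}

\begin{proof}
  We argue as for the Turing degrees \cite{lachlan:1968,lerman:1983}.  By
  a theorem of Ershov and Taitslin (see \cite{lerman:1983}), no
  computable set of sentences contains all those true in every
  distributive lattice and omits all those false in some finite
  distributive lattice.  By Theorem~\ref{main}, both conditions are met
  by the set of sentences that hold in every principal initial segment of
  the $\LR$-degrees which is a distributive lattice.  This set is
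  computable from the theory of the $\LR$-degrees.
\end{proof}

The rest of the paper proves Theorem~\ref{main}.  By Birkhoff's
representation theorem, we may take $L$ to be the lattice of
\emph{down-sets}, that is downward closed subsets, of a nonempty finite
partial order $D$.  For $d\in D$, let
\[
T_d=\{c\in D:c\not\geq d\},
\]
which is the largest down-set omitting $d$.  For a minimal degree, $D$
has one element $d$ and $T_d$ is empty.

\subsection{The approximation to $\Om$}

A \emph{$k$-interval} is an interval $[i2^{-k},(i+1)2^{-k})$ with
$0\leq i<2^k$.  For $s\geq1$, the \emph{level} $k(s)$ of stage $s$ is the
least $k$ such that $\Om_{s-1}$ and $\Om_s$ lie in different
$k$-intervals.  Call these two intervals $I_s$ and $I_s^+$, respectively.
They are the left and right halves of a $(k(s)-1)$-interval.  Put
$k(0)=0$.

The approximation leaves $I_s$ at stage $s$, so the map $s\mapsto I_s$ is
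injective.  Hence at most $2^k$ stages have level $k$, and
$k(s)\to\infty$.  A stage $t\geq1$ is \emph{true} if $k(s)>k(t)$ for all
$s>t$.  There are infinitely many true stages, and $0'$ computes the set
of them.  If $t$ is true, then $\Om$, being irrational, lies in the
interior of $I_t^+$.

For a finite Borel measure $\nu$ on $\mathbb R$ and $c>0$, let $M(\nu,c)$
be the union of the open intervals $J$ with rational endpoints such that
$\nu(J)>c\lambda(J)$.  Every finite family of intervals has a subfamily
with the same union which covers no point more than twice.  This gives
the usual maximal inequality
\begin{equation}\label{maximal}
  \lambda(M(\nu,c))\leq 2\nu(\mathbb R)/c .
\end{equation}

Our first lemma is a form of the theorem of Ku\v cera and
Slaman~\cite{kucera.slaman:2001}; see also \cite{blp:2017}.

\begin{lemma}\label{tail}
  Let $(a_s)$ be a computable sequence of nonnegative rationals with
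  finite sum.  There is a $C$ such that
  $\sum_{s\geq t}a_s\leq C(\Om-\Om_t)$ for all $t$.
\end{lemma}

\begin{proof}
  Let $\nu$ put mass $a_s$ at the point $\Om_s$ for each $s$.  For
  positive integers $C$, the sets $M(\nu,C)$ are uniformly $\Sigma^0_1$
  and have measure $O(1/C)$.  Since $\Om$ is random, $\Om\notin M(\nu,C)$
  for some $C$.  Then $\nu(J)\leq C\lambda(J)$ for every rational open
  interval $J\supseteq[\Om_t,\Om]$, and the lemma follows.
\end{proof}

Call a set of stages $G\subseteq\om$ \emph{large} if
\[
\limsup_{t\to\infty}\ \frac{1}{\Om-\Om_t}\sum_{r\geq t,\ r\in G}\Delta_r>\frac12 .
\]
Largeness concerns only what happens after a given true stage.  The next
lemma draws a conclusion about what happened just before it.  The second
half of its proof is a porosity argument, of the kind used in
\cite{bhmn:2014}.

\begin{lemma}\label{before}
  Suppose that $A$ is low for $\Om$ and that $(G_k)_{k\in\om}$ is a
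  uniformly $A$-computable sequence of large sets.  Then for all but
  finitely many true stages $t$,
  \[
  \sum\{\Delta_r: r\in G_{k(t)},\ \Om_r\in I_t\}>4^{-k(t)} .
  \]
\end{lemma}

\begin{proof}
  Call a $k$-interval $I$ \emph{rich} if
  $\sum\{\Delta_r:r\in G_k,\ \Om_r\in I\}>4^{-k}$.  Richness is
  $\Sigma^0_1$ in $A$.  We must show that $I_t$ is rich for almost all
  true $t$.

  We first show that the $k$-interval containing $\Om$ is rich for almost
  all $k$.  Enumerate a set $H_k$ as follows.  For each $k$-interval $I$,
  go through the $r\in G_k$ with $\Om_r\in I$ in increasing order, and
  put $[\Om_r,\Om_{r+1}]$ into $H_k$ for as long as the total length
  contributed on behalf of $I$ remains at most $4^{-k}$.  Then
  $\lambda(H_k)\leq2^{-k}$.  Let $\nu_k$ be the restriction of $\lambda$
  to $H_k$.  The sets $M(\nu_k,1/2)$ are uniformly $\Sigma^0_1$ in $A$,
  and by \eqref{maximal} their measures are at most $4\cdot2^{-k}$.  They
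  form a Solovay test relative to $A$, so only finitely many of them
  contain $\Om$.

  Suppose that the $k$-interval containing $\Om$ is not rich.  Then $H_k$
  contains $[\Om_r,\Om_{r+1}]$ for all sufficiently large $r\in G_k$.
  Since $G_k$ is large, there is a $t$ with
  $\nu_k([\Om_t,\Om])>(\Om-\Om_t)/2$.  A slightly larger rational open
  interval shows that $\Om\in M(\nu_k,1/2)$.  So we may fix $k_0$ such
  that the $k$-interval containing $\Om$ is rich for all $k\geq k_0$.

  Now let $W$ be the set of stages $s$ such that
  \begin{itemize}
  \item $k(s)>k_0$ and $I_s$ is not rich, and
  \item for each $j$ with $k_0\leq j<k(s)$, the $j$-interval containing
    $I_s$ is rich.
  \end{itemize}
  Every $r$ with $\Om_r\in I_s$ is less than $s$, so $A$ can decide
  whether $I_s$ is rich.  Thus $W$ is $\Sigma^0_1$ in $A$.  The intervals
  $I_s$ for $s\in W$ are distinct, and by the two conditions none of them
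  properly contains another.  Being dyadic, they are pairwise disjoint.
  Therefore
  \[
  \sum_{s\in W}\lambda(I_s^+)=\sum_{s\in W}\lambda(I_s)\leq1,
  \]
  and $\Om$ lies in the interior of $I_s^+$ for only finitely many
  $s\in W$.

  If $t$ is true, then every dyadic interval properly containing $I_t$
  contains $\Om$.  So if $k(t)>k_0$ and $I_t$ is not rich, then $t\in W$.
  As $\Om$ is in the interior of $I_t^+$, there are only finitely many
  such $t$.
\end{proof}

\subsection{The construction}

\subsubsection*{Parameters}
Let $\ell_0=0$ and $\eps_0=1$.  For $k\geq1$, put
$\theta_k=4^{-k}\eps_{k-1}$, and choose $\ell_k>\ell_{k-1}$ so that
\begin{equation}\label{ell}
  (1+|D|k^2)\cdot6|D|\cdot2^{\ell_{k-1}-\ell_k}\leq\theta_k^2/3 .
\end{equation}
Then put $N_k=2^{|D|\ell_k}$, and choose a positive rational
$\eps_k<\eps_{k-1}$ so that
\begin{equation}\label{eps}
  |D|\,k\,N_k^3\cdot2\cdot16^k\sqrt{2\eps_k}\leq1/3 .
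\end{equation}
We make these choices computably.  Since at most $2^k$ stages have level
$k$, for every $j$ we have
\begin{equation}\label{drift}
  \sum_{s:\,k(s)>j}\theta_{k(s)}\leq\sum_{k>j}2^{-k}\eps_{k-1}\leq\eps_j .
\end{equation}

\subsubsection*{Generations}
An \emph{individual of generation $s$} is a tuple $p=(p_d)_{d\in D}$ of
binary strings of length $\ell_{k(s)}$.  Let $P_s$ be the set of these
individuals.  We regard different generations as disjoint.  For
$S\subseteq D$, write $p_S$ for $(p_d)_{d\in S}$.

For $s\geq1$, let $h_s=\min(\ell_{k(s)-1},\ell_{k(s-1)})$.  A map
$\pi:P_s\to P_{s-1}$ is \emph{admissible} if, for each $d\in D$,
\begin{itemize}
\item $\pi(p)_d$ depends only on $(p_c)_{c\leq d}$, and
\item $\pi(p)_d$ and $p_d$ have the same first $h_s$ bits.
\end{itemize}
In particular, if $S$ is a down-set, then $\pi(p)_S$ depends only on
$p_S$.  A uniformly random admissible map is obtained by tossing
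independent fair coins, for each $d$ and each value of $(p_c)_{c\leq d}$,
to determine the remaining bits of $\pi(p)_d$, if there are any.

For a down-set $T$, a \emph{$T$-pair} in $P_s$ is a pair
$(p,p')\in P_s^2$ with $p_T=p'_T$.  We write $E_s^TF$ for the average of
a function $F$ over the $T$-pairs in $P_s$.  If $F$ is defined on
$P_{s-1}^2$, let $F^\pi(p,p')=F(\pi(p),\pi(p'))$.

\begin{lemma}\label{sampling}
  Let $s\geq1$ and $k=k(s)$, let $T$ be a down-set, and let
  $F:P_{s-1}^2\to[0,1]$.  For a uniformly random admissible $\pi$, the
  expected value of $(E_s^TF^\pi-E_{s-1}^TF)^2$ is at most
  $6|D|\,2^{\ell_{k-1}-\ell_k}$.
\end{lemma}

\begin{proof}
  Choose $T$-pairs $(p^1,p^2)$ and $(p^3,p^4)$ in $P_s$ uniformly, and
  independently of each other and of $\pi$.  This amounts to drawing two
  independent strings for each $d\in T$ and four for each $d\notin T$.
  With $\bar F=F-E_{s-1}^TF$, the quantity to be bounded is the expected
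  value of
  \begin{equation}\label{product}
    \bar F^\pi(p^1,p^2)\,\bar F^\pi(p^3,p^4).
  \end{equation}

  Let $B$ be the event that, for some $d$, two of the strings drawn for
  $d$ have the same last $\ell_k-\ell_{k-1}$ bits.  It has probability at
  most $6|D|\,2^{\ell_{k-1}-\ell_k}$, and it is independent of the first
  $h_s$ bits of all the strings.  If $B$ fails, then the strings drawn
  for $d$ are distinct, so $\pi$ uses different coins for them.  When
  $d\in T$, it uses the same coins for $\pi(p^1)_d$ and $\pi(p^2)_d$,
  because $T$ is a down-set, and likewise for $\pi(p^3)_d$ and
  $\pi(p^4)_d$.  So, given that $B$ fails, $(\pi(p^1),\pi(p^2))$ and
  $(\pi(p^3),\pi(p^4))$ are independent uniformly distributed $T$-pairs
  in $P_{s-1}$, and \eqref{product} has conditional expectation $0$.  On
  $B$, it is at most $1$.
\end{proof}

At stage $s\geq1$ we will choose an admissible map $\pi_s$, and call
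$\pi_s(p)$ the \emph{parent} of $p$.  Once $\pi_1,\dots,\pi_s$ have been
chosen, each $p\in P_s$ has an \emph{ancestor} in each generation
$r\leq s$, the last being $p$ itself.  Let $\sigma(p)$ be the binary
string obtained by writing out these ancestors in order.  We attach three
kinds of data to $p$.

\subsubsection*{Weights}
Fix a universal oracle Martin-L\"of test $(U_i^X)_{i\geq1}$, consisting
of open subsets of $\mathbb R$, with $\lambda(U_i^X)\leq2^{-i}$ for every
oracle $X$.  For $p\in P_s$, let
\[
w(p)=\sum_{i=1}^{s}\lambda\bigl(U_i^{\sigma(p)}[s]\cap[0,\Om_s]\bigr),
\]
where $U_i^{\sigma}[s]$ is the finite union of rational intervals
enumerated in $s$ steps with oracle $\sigma$.  The number $w(p)$ is a
rational in $[0,1]$, and it is at least the weight of the parent of $p$.

\subsubsection*{Guesses}
For $p\in P_s$, approximate the jump by running the first $s$ oracle
machines for $s$ steps with oracle $\sigma(p)$.  Let $y_e(p)$ be the
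longest binary string of length at most $s$ that the $e$th Turing
functional computes from this approximation in $s$ steps.  Thus, if the
$e$th functional computes $Y$ from $X'$, and the strings $\sigma(x_s)$
with $x_s\in P_s$ are initial segments of $X$, then every initial segment
of $Y$ is an initial segment of $y_e(x_s)$ for almost all $s$.

\subsubsection*{Marks}
For $q\in P_r$, $e\in\om$, $d\in D$ and a string $\tau$, let
$\rho_{e,d}(q,\tau)$ be the proportion of $q'$ satisfying
$\tau\subseteq y_e(q')$ among the $q'\in P_r$ that agree with $q$ on
$T_d$.  This number depends on $q$ only through $r$ and $q_{T_d}$.

An \emph{index} is a triple $\alpha=(e,d,j)$ with $d\in D$ and $e<j$.
The \emph{mark} $m_r^\alpha(q)$ is the shortest $\tau\subseteq y_e(q)$
such that $\rho_{e,d}(q,\tau)\leq\eps_j$.  It is undefined if there is no
such $\tau$.  For $p$ in a later generation, $m_r^\alpha(p)$ is the mark
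of the ancestor of $p$ in $P_r$.  An equation or inclusion involving
marks includes the assertion that they are defined.  We will use two
properties of marks.
\begin{itemize}
\item[(M1)] If $(p,p')$ is a $T_d$-pair in $P_s$ and $r\leq s$, then
  $m_r^\alpha(p)$ is not a proper initial segment of $m_r^\alpha(p')$.
  Indeed, the ancestors of $p$ and $p'$ in $P_r$ form a $T_d$-pair, so
  their marks are minimal for the same condition.
\item[(M2)] The proportion of $T_d$-pairs $(q,q')$ in $P_r$ with
  $m_r^\alpha(q)=m_r^\alpha(q')$ is at most $\eps_j$.  Indeed, if $q$ has
  mark $\tau$, then $q'$ has to satisfy $\tau\subseteq y_e(q')$.
\end{itemize}

Let $R_s^j$ be the set of $r\leq s$ such that $\Om_r$ and $\Om_s$ lie in
the same $j$-interval.  For $\alpha=(e,d,j)$ and $p,p'\in P_s$, put
\[
F_{\alpha,s}(p,p')=\sum\{\Delta_r:r\in R_s^j,\ m_r^\alpha(p)=m_r^\alpha(p')\}.
\]
This function takes values in $[0,1]$.

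\subsubsection*{Action at stage $s\geq1$}
Let $k=k(s)$.  We take $\pi_s$ to be the first admissible map
$\pi:P_s\to P_{s-1}$ which satisfies the following conditions.
\begin{itemize}
\item[(C1)] The average of $w\circ\pi$ over $P_s$ is within $\theta_k$ of
  the average of $w$ over $P_{s-1}$.
\item[(C2)] For each index $\alpha=(e,d,j)$ with $j<k$,
  \[
  E_s^{T_d}F_{\alpha,s-1}^\pi\leq E_{s-1}^{T_d}F_{\alpha,s-1}+\theta_k .
  \]
\item[(C3)] For each index $\alpha=(e,d,k)$ and all $p,p'\in P_s$ with
  $p_d\neq p'_d$,
  \[
  \sum\bigl\{\Delta_r\Delta_{r'}:r,r'\in R_{s-1}^k,\
  m_r^\alpha(\pi(p))\subseteq m_{r'}^\alpha(\pi(p'))\bigr\}
  \leq\tfrac12\,16^{-k}.
  \]
\end{itemize}
These are finitely many inequalities between rationals that can be
computed from $\pi_1,\dots,\pi_{s-1}$ and $\pi$.  So the construction is
computable, provided that it never gets stuck.

\begin{lemma}\label{exists}
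  At every stage $s\geq1$, some admissible map satisfies (C1)--(C3).
\end{lemma}

\begin{proof}
  Assume that the earlier stages have been completed.  Let $k=k(s)$ and
  $R=R_{s-1}^k$, and choose an admissible $\pi$ uniformly at random.

  Conditions (C1) and (C2) consist of at most $1+|D|k^2$ inequalities.
  Lemma~\ref{sampling} applies to each of them; for (C1), take
  $T=\emptyset$ and $F(q,q')=w(q)$.  By Chebyshev's inequality and
  \eqref{ell}, the probability that one of them fails is at most $1/3$.

  For (C3), fix an index $\alpha=(e,d,k)$, and write $T=T_d$ and
  $m_r=m_r^\alpha$.  We first bound $E_{s-1}^TF_{\alpha,s-1}$.  Let
  $r_0=\min R$.  Then $R_{r_0}^k=\{r_0\}$, so (M2) gives
  $E_{r_0}^TF_{\alpha,r_0}\leq\Delta_{r_0}\eps_k$.  If $r_0<v<s$, then
  $k(v)>k$ and $R_v^k=R_{v-1}^k\cup\{v\}$.  By (M2) and by (C2) at stage
  $v$,
  \[
  E_v^TF_{\alpha,v}\leq E_{v-1}^TF_{\alpha,v-1}+\theta_{k(v)}+\Delta_v\eps_k .
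  \]
  For $r\in R$, let $c_r$ be the proportion of $T$-pairs $(q,q')$ in
  $P_{s-1}$ with $m_r(q)=m_r(q')$.  Adding the inequalities above and
  using \eqref{drift}, we obtain
  \begin{equation}\label{collision}
    \sum_{r\in R}\Delta_rc_r=E_{s-1}^TF_{\alpha,s-1}\leq2\eps_k .
  \end{equation}

  Divide $P_{s-1}$ into the classes $\{q:q_T=u\}$, which all have the
  same size.  Let $a_r(u)$ be the largest proportion of the class of $u$
  on which $m_r$ is defined and constant.  The average of $a_r(u)^2$ over
  $u$ is at most $c_r$, so the average of $a_r(u)$ is at most
  $\sqrt{c_r}$.

  Now fix $p,p'\in P_s$ with $p_d\neq p'_d$, fix $r,r'\in R$, and put
  $q=\pi(p)$ and $q'=\pi(p')$.  Every $c\notin T$ satisfies $c\geq d$, so
  $\pi$ uses different coins for $q_c$ and $q'_c$.  Hence
  $q_{D\setminus T}$ is independent of $(q_T,q')$.  In each coordinate of
  $q$, the first $h_s$ bits are fixed and the others are uniformly
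  distributed.  Condition on $q'$ and on $q_T=u$.  By (M1), at most one
  of the values of $m_r$ on the class of $u$ is an initial segment of
  $m_{r'}(q')$.  So the conditional probability that
  $m_r(q)\subseteq m_{r'}(q')$ is at most $2^{h_s|D\setminus T|}a_r(u)$.
  Also, the probability that $q_T=u$ is at most $2^{h_s|T|}$ divided by
  the number of classes.  Therefore
  \[
  \Pr\bigl[m_r(q)\subseteq m_{r'}(q')\bigr]\leq2^{h_s|D|}\sqrt{c_r}
  \leq N_k\sqrt{c_r}.
  \]
  Since $\sum_r\Delta_r<1$, the Cauchy--Schwarz inequality and
  \eqref{collision} show that the sum in (C3) has expected value at most
  \[
  N_k\sum_{r\in R}\Delta_r\sqrt{c_r}\leq N_k\sqrt{2\eps_k}.
  \]

  There are at most $|D|kN_k^2$ choices of $\alpha$, $p$ and $p'$.  By
  Markov's inequality and \eqref{eps}, (C3) fails with probability at
  most $1/3$.  So all three conditions hold with probability at least
  $1/3$.
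\end{proof}

\subsection{The measure}

Let $t$ be a true stage.  For every $s>t$ we have $k(s)-1\geq k(t)$ and
$k(s-1)\geq k(t)$, so $h_s\geq\ell_{k(t)}$.  Thus the ancestor in $P_t$
of any later individual is obtained by truncating each of its coordinates
to length $\ell_{k(t)}$.

It follows that for each $Z=(Z_d)_{d\in D}\in(2^\om)^D$ there is a unique
sequence $(x_s)_{s\in\om}$ such that $x_s\in P_s$ and
$\pi_{s+1}(x_{s+1})=x_s$ for all $s$, and
\[
x_t=(Z_d\upto\ell_{k(t)})_{d\in D}\quad\text{for all true }t.
\]
Let $X=\bigcup_s\sigma(x_s)$.  From now on, $X$ and $(x_s)$ always denote
the objects determined by $Z$ in this way.  The map $Z\mapsto X$ is
injective and computable from $0'$.  We let $\mu$ be the image of
Lebesgue measure under this map.  Then $\mu$ is continuous and computable
from $0'$.

For $S\subseteq D$, let $Z_S$ be the join of the $Z_d$ with $d\in S$.
For a down-set $S$, let $X_S$ be obtained from $X$ by replacing all the
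strings $(x_s)_d$ with $d\notin S$ by strings of zeros.  By
admissibility, $(x_t)_S$ computably determines $(x_r)_S$ for $r\leq t$.
So $X_S$ depends only on $Z_S$, and
\begin{equation}\label{equiv}
  X_S\oplus0'\equiv_TZ_S\oplus0' .
\end{equation}
Moreover $X_D=X$, and $X_S\leq_TX_{S'}$ whenever $S\subseteq S'$.

The low for $\Om$ basis theorem of \cite{dhmn:2005} can be proved by
minimizing a weight over a $\Pi^0_1$ class.  The next lemma uses an
average in place of the minimum.

\begin{lemma}\label{low}
  For almost every $Z$, $X$ is low for $\Om$.
\end{lemma}

\begin{proof}
  Let $V_s\in[0,1]$ be the average of $w$ over $P_s$.  Since no
  individual weighs less than its parent, (C1) gives
  $V_s\geq V_{s-1}-\theta_{k(s)}$.  By \eqref{drift}, the total decrease
  of the bounded sequence $(V_s)$ is finite, and so
  $\sum_s|V_{s+1}-V_s|<\infty$.  By Lemma~\ref{tail}, there is a $C$ such
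  that $V_{t'}-V_t\leq C(\Om-\Om_t)$ whenever $t\leq t'$.

  If $t$ is true, then $x_t$ is uniformly distributed in $P_t$, so
  $V_t=\int w(x_t)\,dZ$.  For every $Z$, the sequence $w(x_s)$ is
  nondecreasing, and
  \[
  \lim_sw(x_s)-w(x_t)\geq\sum_i\lambda\bigl(U_i^X\cap[\Om_t,\Om]\bigr).
  \]
  Letting $t'$ tend to infinity through the true stages, we find that for
  every true $t$,
  \[
  \int\sum_i\frac{\lambda\bigl(U_i^X\cap[\Om_t,\Om]\bigr)}{\Om-\Om_t}\,dZ\leq C .
  \]
  If $X$ is not low for $\Om$, then each of the open sets $U_i^X$
  contains $\Om$.  In that case each term of the sum equals $1$ for all
  large $t$, and the integrand tends to infinity.  By Fatou's lemma, this
  happens only for a null set of $Z$.
\end{proof}

\subsection{The degrees below $X$}

For $d\in D$, let $\mathcal C_d(Z)$ be the set of all $Y\in2^\om$ such
that, for some $e$,
\begin{equation}\label{common}
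  \inf_n\ \liminf_{t\to\infty}\ \frac1{\Om-\Om_t}
  \sum_{r\geq t}\Delta_r\,\rho_{e,d}(x_r,Y\upto n)>0 .
\end{equation}
This set depends only on $Z_{T_d}$, and the relation
$Y\in\mathcal C_d(Z)$ is Borel.  The numbers $\rho_{e,d}(x_r,\tau)$, for
$\tau$ of a fixed length, have sum at most $1$.  So for each $e$ and each
$\delta>0$, there are at most $1/\delta$ sequences $Y$ for which the left
side of \eqref{common} is at least $\delta$.  Hence $\mathcal C_d(Z)$ is
countable.

\begin{lemma}\label{typical}
  For almost every $Z$, the following hold for all $d\in D$, all
  $S,S'\subseteq D$ and all $Y$.
  \begin{enumerate}
  \item If $d\notin S$, then $Z_d\not\leq_TZ_S\oplus0'$.
  \item If $Y\leq_TZ_S\oplus0'$ and $Y\leq_TZ_{S'}\oplus0'$, then
    $Y\leq_TZ_{S\cap S'}\oplus0'$.
  \item If $Y\in\mathcal C_d(Z)$ and $Y\leq_TZ\oplus0'$, then
    $Y\leq_TZ_{T_d}\oplus0'$.
  \end{enumerate}
\end{lemma}

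\begin{proof}
  The quantifier over $Y$ can be replaced by one over Turing functionals,
  so each exceptional set is Borel and we may use Fubini's theorem.  For
  (1), fix $Z_S$; only countably many values of $Z_d$ are exceptional.
  For (2), fix $Z_{S'}$.  There are countably many $Y$ computable from
  $Z_{S'}\oplus0'$.  By Theorem~\ref{sacks}, each of them which is not
  computable from $Z_{S\cap S'}\oplus0'$ is computable from
  $Z_S\oplus0'$ for only a null set of values of the remaining
  coordinates.  For (3), fix $Z_{T_d}$ and apply Theorem~\ref{sacks} in
  the same way to each of the countably many members of
  $\mathcal C_d(Z)$.
\end{proof}

Fix $Z$ satisfying the conclusions of Lemmas~\ref{low}
and~\ref{typical}.

\begin{lemma}\label{dichotomy}
  If $Y\leq_{\LR}X$ and $d\in D$, then either $Y\leq_TZ_{T_d}\oplus0'$ or
  $Z_d\leq_TY\oplus0'$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{cone}, $X\oplus Y$ is low for $\Om$ and
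  $Y\leq_TX\oplus0'\equiv_TZ\oplus0'$.  Fix $e$ such that the $e$th
  functional computes $Y$ from $X'$.  Put $G_k=\om$ for $k\leq e$, and
  \[
  G_k=\{r:m_r^{(e,d,k)}(x_r)\subset Y\}\qquad\text{for }k>e .
  \]
  These sets are uniformly computable from $X\oplus Y$.

  \emph{Case 1: some $G_k$ is not large.}  Then $k>e$.  Fix $n$.  For
  almost all $r$ we have $Y\upto n\subseteq y_e(x_r)$.  If such an $r$
  satisfies $\rho_{e,d}(x_r,Y\upto n)\leq\eps_k$, then
  $m_r^{(e,d,k)}(x_r)$ is an initial segment of $Y\upto n$, and so
  $r\in G_k$.  Thus $\rho_{e,d}(x_r,Y\upto n)>\eps_k$ for almost all
  $r\notin G_k$.  Since $G_k$ is not large, the $\liminf$ in
  \eqref{common} is at least $\eps_k/2$.  This holds for every $n$, so
  $Y\in\mathcal C_d(Z)$.  By Lemma~\ref{typical}(3),
  $Y\leq_TZ_{T_d}\oplus0'$.

  \emph{Case 2: every $G_k$ is large.}  Let $t$ be a true stage with
  $k=k(t)>e$, and let $\alpha=(e,d,k)$.  Note that
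  $R_{t-1}^k=\{r:\Om_r\in I_t\}$.  Say that $p\in P_t$ \emph{fits} $Y$ if
  \[
  \sum\{\Delta_r:r\in R_{t-1}^k,\ m_r^\alpha(p)\subset Y\}>4^{-k}.
  \]
  This property is decidable from $Y$, uniformly in $t$.  By
  Lemma~\ref{before} with $A=X\oplus Y$, the individual $x_t$ fits $Y$
  for almost all true $t$.

  Suppose that $p$ and $p'$ both fit $Y$.  Consider the pairs
  $r,r'\in R_{t-1}^k$ for which $m_r^\alpha(p)$ and $m_{r'}^\alpha(p')$
  are both initial segments of $Y$.  The sum of $\Delta_r\Delta_{r'}$
  over these pairs exceeds $16^{-k}$, and for each of them one of the two
  marks extends the other.  So the sum in (C3) at stage $t$ exceeds
  $\frac1216^{-k}$, either for $(p,p')$ or for $(p',p)$.  It follows that
  $p_d=p'_d$.

  Hence, for almost all true $t$, there is a $p\in P_t$ which fits $Y$,
  and every such $p$ has $p_d=(x_t)_d=Z_d\upto\ell_{k(t)}$.  Since $0'$
  computes the set of true stages, $Z_d\leq_TY\oplus0'$.
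\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We show that $S\mapsto X_S$ induces an isomorphism from the down-sets
  of $D$ onto the $\LR$-degrees less than or equal to that of $X$.

  If $S\subseteq S'$, then $X_S\leq_TX_{S'}\leq_TX$, and so
  $X_S\leq_{\LR}X_{S'}\leq_{\LR}X$.  Conversely, suppose that
  $X_S\leq_{\LR}X_{S'}$.  Since $X_{S'}$ is low for $\Om$,
  Proposition~\ref{cone}(1) and \eqref{equiv} give
  $Z_S\leq_TZ_{S'}\oplus0'$.  By Lemma~\ref{typical}(1),
  $S\subseteq S'$.

  It remains to show that every $Y\leq_{\LR}X$ has the same degree as
  some $X_S$.  By Proposition~\ref{cone}(1), $X\oplus Y$ is low for $\Om$
  and $Y\leq_TZ_D\oplus0'$.  By Lemma~\ref{typical}(2), there is a least
  down-set $S$ such that $Y\leq_TZ_S\oplus0'$.  If $d\in S$, then
  $S\not\subseteq T_d$, so $Y\not\leq_TZ_{T_d}\oplus0'$, and
  Lemma~\ref{dichotomy} gives $Z_d\leq_TY\oplus0'$.  Therefore
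  \[
  Y\oplus0'\equiv_TZ_S\oplus0'\equiv_TX_S\oplus0' .
  \]
  The set $X_S\oplus Y$ is computable from $X\oplus Y$, so it is low for
  $\Om$.  Applying Proposition~\ref{cone}(2) in both directions, we
  conclude that $Y\equiv_{\LR}X_S$.
\end{proof}

\end{document}
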